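\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Unknotting self shrinkers]{A short proof of unknottedness for self shrinkers with multiple ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mramor's theorem that an asymptotically conical self shrinker in $\R^3$ which bounds a handlebody is unknotted. The only analysis is the second derivative test at the ends of a shortest Euclidean segment. The topology reduces to the loop theorem and Waldhausen's theorem.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the following theorem of Mramor \cite{Mra}. The terminology is explained after the statements.

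\begin{thm}\label{mainthm}
An asymptotically conical self shrinker $M^2\subset\R^3$ which has $k\geq 2$ ends and bounds a handlebody is topologically standard.
\end{thm}

The same argument yields the main results of \cite{Mra2} for one end and of \cite{Mra} for two:

\begin{cor}\label{maincor}
Every asymptotically conical self shrinker in $\R^3$ with one or two ends is topologically standard.
\end{cor}

We use the definitions of \cite{Mra}. The surface $M$ \emph{bounds a handlebody} if it bounds a region diffeomorphic to a compact handlebody with $k$ solid half cylinders attached. A \emph{standardly embedded} closed surface is a round sphere, or a row of round tori with neighbors joined by straight tubes. Finally, $M$ is \emph{topologically standard} if it is ambiently isotopic to a standardly embedded closed surface with $k$ straight round half cylinders attached along its convex hull. Such an isotopy has to turn cones into cylinders, so it cannot have compact support. In our proof all of the unknotting nevertheless takes place in a fixed ball; see the end of section \ref{proof}.

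\medskip

The model for such results is Lawson's theorem \cite{Law} that minimal surfaces in $S^3$ are unknotted. He uses Frankel's argument \cite{Fra} to show that the fundamental group of the surface surjects onto that of each side, and then applies Waldhausen's theorem \cite{Wald}. Compact shrinkers were treated by Mramor and S.~Wang \cite{MW}. With several ends there is a new difficulty: by Hall's examples \cite{Hall}, a surface with several boundary circles can cut a ball into two handlebodies and still be knotted. In \cite{Mra} this is overcome by perturbing the shrinker, running a mean curvature flow through singularities, and following the isotopy class until the flow becomes starshaped.

\medskip

The closest earlier work is that of Chu and Franz \cite{CF}. They prove the more general theorem that a shrinker of finite topology is determined up to isotopy by its genus and the arrangement of its ends. They obtain surjectivity on fundamental groups by applying a weighted Frankel theorem of Naff and Zhu \cite{NZ} in the universal cover of each side. They then quote Frohman's classification \cite{Fro} of the surfaces in a ball with this property, and smooth the homeomorphism it provides.

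\medskip

We keep this outline, which is Lawson's, and replace both quoted theorems by short direct arguments. First, we run Frankel's argument in the \emph{Euclidean} metric rather than the Gaussian one. Conical ends move apart linearly, so a shortest essential path exists. It is a straight segment, and the shrinker equation at its endpoints rules it out in one line. No flow, weight, barrier or covering space is needed. Second, the loop theorem provides discs across which the surface can be pushed until it meets a large sphere in a single circle, and there Waldhausen's theorem applies.

\medskip

The ingredients have precedents. The computation at the endpoints is the familiar one behind the avoidance principle; see \cite{Song} for a related maximum principle and \cite{IPR,CM} for other Frankel theorems for shrinkers. Lemma \ref{half} is a known relative form of the loop theorem (compare \cite{Joh}), which we prove by the standard device of doubling. Reducing an intersection to one circle by pushing across discs is in the spirit of Haken's lemma, as used by Frohman and Meeks \cite{FM}. What our topological step proves is a special case of Frohman's theorem.

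\section{Preliminaries}

Surfaces are smooth and properly embedded, isotopies are ambient, and corners are rounded without comment. A surface $M\subset\R^3$ is a \emph{self shrinker} if $\vec H=-x^\perp/2$. This equation is invariant under rotations about the origin. If $M$ is locally a graph $x_3=u(x_1,x_2)$, the equation reads
\begin{equation}\label{graph}
\Delta u=-\tfrac12 u\qquad\text{at every critical point of }u.
\end{equation}

We call $M$ \emph{asymptotically conical} with $k$ ends if, as $\rho\to0$, the surfaces $\rho M$ converge in $C^2_{\rm loc}(\R^3\setminus\{0\})$ with multiplicity one to the cone over a union $\Gamma\subset S^2$ of $k$ disjoint smooth simple closed curves. The set $\Gamma$ is the \emph{link} of $M$. We use two immediate consequences.

\begin{enumerate}
\item[(A)] There is $\delta>0$ such that every point within distance $\delta(1+|p|)$ of a point $p\in M$ has a unique nearest point on $M$. For bounded $p$ this is the tubular neighborhood theorem. For large $p$, rescale by $1/|p|$ and use the $C^2$ convergence to the cone.
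\item[(B)] After an isotopy preserving each sphere about the origin, $M$ coincides with the cone over $\Gamma$ outside some ball. Indeed, for large $r$ the curves $r^{-1}(M\cap\{|x|=r\})$ are small normal graphs over $\Gamma$ in $S^2$, and we may scale their heights to zero.
\end{enumerate}

From three-manifold topology we quote three classical results, all of which also appear in some form in \cite{Mra}.

\begin{thm}[Loop theorem, {\cite[Theorem 4.2]{Hem}}]\label{loop}
Let $Y$ be a $3$-manifold, $S\subset\partial Y$ a connected surface, and $G$ a normal subgroup of $\pi_1(S)$. If some loop in $S$ is nullhomotopic in $Y$ and does not lie in $G$, then some properly embedded disc in $Y$ has its boundary in $S$ and not in $G$.
\end{thm}

\begin{thm}[Handlebody criterion, \cite{Papa,Law}]\label{crit}
Let $Y\subset\R^3$ be a compact connected $3$-manifold with connected boundary. If $\pi_1(\partial Y)\to\pi_1(Y)$ is onto, then $Y$ is a handlebody.
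\end{thm}

\begin{thm}[Waldhausen \cite{Wald}]\label{wald}
Let $H_0,H_1$ be handlebodies of the same genus in a closed ball $B$, both meeting $\partial B$ in the same disc $C$. Suppose that $\overline{B\setminus H_0}$ and $\overline{B\setminus H_1}$ are handlebodies. Then an isotopy of $B$ fixing $\partial B$ carries $H_1$ to $H_0$.
\end{thm}

This is the usual form of the theorem for one boundary circle, and we recall how it follows from the form for $S^3$. Write $S^3=B\cup B'$ and add to each $H_i$ the same half of the ball $B'$, glued along $C$. This gives two Heegaard splittings of $S^3$ of the same genus, and by \cite{Wald} an isotopy takes one to the other, respecting sides. The ball $B'$ is a neighborhood of a disc in each splitting surface. Since oriented discs in a connected surface are isotopic, we may assume that the final map is the identity on $B'$. The isotopy then restricts to a loop of embeddings $B'\to S^3$. Any such loop is homotopic to a loop of rotations. After undoing these rotations, isotopy extension makes the isotopy fix $B'$ throughout.

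\section{Proof of theorem \ref{mainthm}}\label{proof}

The proof has two parts, and the shrinker equation enters only in the first.

\subsection{Shortest essential paths}

\begin{lem}\label{onto}
An asymptotically conical self shrinker $M$ is connected, and $\pi_1(M)\to\pi_1(X)$ is onto for the closure $X$ of either component of $\R^3\setminus M$.
\end{lem}

\begin{proof}
Let $X$ be the closure of any component of $\R^3\setminus M$, and consider paths in $X$ with both ends on $M$. Call such a path \emph{essential} if it cannot be deformed into $M$ through such paths, or equivalently with its ends fixed. It suffices to show that there are no essential paths. Applied to loops, this gives surjectivity. It also gives connectedness, since otherwise some segment would join two components of $M$ without meeting $M$ in between.

Suppose that essential paths exist, and let $L$ be the infimum of their lengths. A path which starts at $p$ and has length less than $\delta(1+|p|)$ is not essential: by (A) we can slide each of its points straight to the nearest point of $M$, without leaving $X$. Hence $L\geq\delta$, and a minimizing sequence stays in a bounded set. Parametrized with constant speed, it subconverges uniformly to a path $\gamma$ of length at most $L$. Uniformly close paths are homotopic through paths in $X$ with ends on $M$, so $\gamma$ is essential and has length $L$.

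The path $\gamma$ meets $M$ only at its ends, for otherwise it would split into two shorter paths, one of them essential. By the first variation of length, $\gamma$ is therefore a line segment perpendicular to $M$ at both ends.

Rotate so that $\gamma$ is vertical, lying over $y_0\in\R^2$. Near the lower and upper ends of $\gamma$, the surface $M$ is the graph of functions $u$ and $v$, both with a critical point at $y_0$. For $y$ near $y_0$, the vertical segment from $(y,u(y))$ to $(y,v(y))$ lies in $X$ and is a deformation of $\gamma$, so it is essential. Thus $v-u$ has a local minimum at $y_0$, with value $L$. Now \eqref{graph} gives the contradiction
\[
0\leq\Delta(v-u)(y_0)=-\tfrac12(v-u)(y_0)=-\tfrac12L<0.\qedhere
\]
\end{proof}

For self expanders the sign in the last line is reversed, and knotted examples do exist \cite{MW2}.

\subsection{Reduction to one boundary circle}

We first turn a homotopy of an arc into an embedded disc.

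\begin{lem}\label{half}
Let $K$ be a compact $3$-manifold and $F\subset\partial K$ a compact connected surface with $\pi_1(F)\to\pi_1(K)$ onto. Let $\alpha\subset\partial K$ be an embedded arc meeting $F$ exactly in its endpoints. Then there is a properly embedded disc $E\subset K$ with $\partial E=\alpha\cup\beta$, where $\beta$ is a properly embedded arc in $F$.
\end{lem}

\begin{proof}
Thicken $\alpha$ to a rectangle $Q\subset\partial K$ which meets $F$ in two opposite sides $a$ and $b$. Glue two copies of $K$ along $Q$ to form $Y$. The two copies of $F$, glued along $a\cup b$, form a connected surface $S\subset\partial Y$.

By hypothesis, $\alpha$ is homotopic in $K$ with fixed ends to a path in $F$. The two copies of this path form a loop in $S$ which is nullhomotopic in $Y$ and crosses $a$ once. Apply theorem \ref{loop}, with $G$ the group of loops crossing $a$ an even number of times. We obtain a properly embedded disc $D\subset Y$ whose boundary lies in $S$ and crosses $a$ an odd number of times. Choose such a $D$ transverse to $Q$, with $D\cap Q$ having as few components as possible.

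Suppose that $D\cap Q$ contains a circle, or an arc with both ends on the same side of $Q$. An innermost such circle or outermost such arc cuts off a disc in $Q$ whose interior misses $D$. Surger $D$ along this disc. For a circle, we get a disc with the same boundary as $D$. For an arc, we get two discs whose boundaries lie in $S$ and add up to $\partial D$ in $H_1(S;\mathbb Z/2)$, so one of them crosses $a$ an odd number of times. Either way, minimality is contradicted.

So $D\cap Q$ consists of arcs from $a$ to $b$, and by parity there is at least one. An arc which is outermost in $D$ cuts off a disc $E$ lying in one copy of $K$. Its boundary consists of that arc and an arc in $F$. Slide the former within $Q$ onto $\alpha$.
\end{proof}

Now fix a closed ball $B$ centered at the origin and disjoint discs $D_1,\dots,D_k\subset\partial B$, and let
\[
Z=\{tx:\ t\geq1,\ x\in D_1\cup\dots\cup D_k\}
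\]
be the union of the solid cones over them. Let $F\subset B$ be a compact connected surface with sides $H$ and $K$, so that $B=H\cup K$ and $F=H\cap K$. We call this splitting \emph{good} if
\begin{enumerate}
\item $H$ is a handlebody, and $H\cap\partial B$ is a disjoint union of discs which contains every $D_i$;
\item $\pi_1(F)\to\pi_1(K)$ is onto.
\end{enumerate}

\begin{prop}\label{merge}
Let $H\cup K$ be a good splitting in which $H\cap\partial B$ has $m\geq2$ components. Then there is a good splitting $H'\cup K'$ in which $H'\cap\partial B$ has $m-1$ components, and a compactly supported isotopy of $\R^3$ carrying $H\cup Z$ to $H'\cup Z$.
\end{prop}

\begin{proof}
Join two of the $m$ discs by an arc $\alpha$ properly embedded in $K\cap\partial B$, and take $E$ and $\beta$ from lemma \ref{half}. Let $N=E\times[-1,1]$ be a thin neighborhood of $E$ in $K$, and put
\[
H'=H\cup N,\qquad K'=\overline{K\setminus N},\qquad F'=H'\cap K'.
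\]
The ball $N$ meets both $H$ and $H\cup Z$ exactly in the boundary disc $\beta\times[-1,1]$. Hence $H'$ is a handlebody, and pushing this disc across $N$ carries $H\cup Z$ to $H'\cup Z$. On $\partial B$, two of the discs have been merged by the band $\alpha\times[-1,1]$.

The surface $F'$ is obtained by cutting $F$ along $\beta$ and adding the discs $E\times\{\pm1\}$. It is connected, because $\beta$ joins different boundary circles of $F$. So the inclusion of $E\times\{\pm1\}$ in $F'$ extends to a map $N\to F'$. Together with the identity of $K'$, this gives a retraction $r:K\to K'$ with $r(F)\subset F'$. The composition
\[
\pi_1(F)\longrightarrow\pi_1(K)\xrightarrow{\ r_*\ }\pi_1(K')
\]
is onto and factors through $\pi_1(F')$, which proves (2).
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
Apply lemma \ref{onto}, and then use (B) to make $M$ a cone outside a ball $B$. By radial retraction, $F=M\cap B$ is connected and $\pi_1(F)$ surjects onto the fundamental group of each of its sides in $B$.

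Let $R$ be the region in the handlebody hypothesis, and write $H=R\cap B$ and $K=\overline{B\setminus H}$. The $k$ circles of $\partial F$ divide $\partial B$ into $k+1$ regions. Those lying in $R$ correspond to the ends of $R$, so there are $k$ of them. The one remaining region lies in $K$ and must border every circle. Therefore
\begin{equation}\label{discs}
R\cap\partial B\ \text{ is a union of $k$ disjoint discs }D_1,\dots,D_k,
\end{equation}
and $R=H\cup Z$. This is our only use of the hypothesis.

By theorem \ref{crit}, $H$ is a handlebody, say of genus $g$, so the splitting is good. After $k-1$ applications of proposition \ref{merge}, we may assume that $H\cap\partial B$ is a single disc $C$. Since $\partial K$ is $F$ with a disc added, (2) and theorem \ref{crit} show that $K$ is a handlebody too.

It remains to compare $H$ with the model. Let $U$ be the solid bounded by a small standardly embedded surface of genus $g$. Place it in $B$ so that it touches $\partial B$ only at the outer tip of the row of tori (at any point if $g=0$), and push it slightly outward. Then $C_0=U\cap\partial B$ is a disc, and $H_0=U\cap B$ and $\overline{B\setminus H_0}$ are handlebodies of genus $g$. The part of $\partial U$ outside $B$ is a radial graph over $C_0$ and lies on the boundary of the convex hull of $U$.

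Move $C$ to $C_0$ by an isotopy of $\partial B$, extended radially and cut off near the origin. The discs $D_i$ and the cones $Z$ move along with it. Theorem \ref{wald} now carries $H\cup Z$ to $H_0\cup Z$. Finally, shrink each $D_i$ within itself to a round disc, push $C_0$ radially out to $\partial U$, and narrow each round cone to a half cylinder about its axis. This takes $R$ to $U$ with $k$ straight round solid half cylinders attached along its convex hull. Hence $M=\partial R$ is topologically standard.
\end{proof}

The link was moved only to match the shape of the model $U$. We could instead keep $C$ fixed, and take for $H_0$ the ball $B$ with a shallow dent along $\partial B\setminus C$ and $g$ unknotted, unlinked holes drilled from the dent. So once its ends are straightened by (B), a \emph{compactly supported} isotopy takes $M$ to a round sphere with $g$ trivial handles and the original asymptotic cone attached. In particular, no knotting is sent to infinity.

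\section{Proof of corollary \ref{maincor}}

The proof above works for any $k\geq1$, provided that one side $R$ of $M$ satisfies \eqref{discs}. If $k=1$, either side does. If $k=2$, the two circles of $\partial F$ divide $\partial B$ into an annulus and two discs. Both discs border the annulus, so they lie on the same side of $M$, and we take that side as $R$. \qed

\begin{thebibliography}{99}

\bibitem{CF} S.~Chu and G.~Franz, \emph{Unknottedness of free boundary minimal surfaces and self-shrinkers}, arXiv:2412.16785.

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, \emph{A strong Frankel theorem for shrinkers}, arXiv:2306.08078.

\bibitem{Fra} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{Fro} C.~Frohman, article on Heegaard splittings of the three-ball (1992), Theorem 2.1, as quoted in \cite[Section 2]{CF}.

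\bibitem{FM} C.~Frohman and W.~H.~Meeks III, \emph{The topological classification of minimal surfaces in $\R^3$}, Ann. of Math. (2) \textbf{167} (2008), 681--700.

\bibitem{Hall} P.~Hall, \emph{Two topological examples in minimal surface theory}, J. Differential Geom. \textbf{19} (1984), 475--481.

\bibitem{Hem} J.~Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{IPR} D.~Impera, S.~Pigola and M.~Rimoldi, \emph{The Frankel property for self-shrinkers from the viewpoint of elliptic PDE's}, arXiv:1803.02332.

\bibitem{Joh} K.~Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Law} H.~B.~Lawson, Jr., \emph{The unknottedness of minimal embeddings}, Invent. Math. \textbf{11} (1970), 183--187.

\bibitem{Mra} A.~Mramor, \emph{An unknottedness result for self shrinkers with multiple ends}, arXiv:2011.09373.

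\bibitem{Mra2} A.~Mramor, \emph{An unknottedness result for noncompact self shrinkers}, arXiv:2005.01688.

\bibitem{MW} A.~Mramor and S.~Wang, \emph{On the topological rigidity of compact self shrinkers in $\R^3$}, arXiv:1708.06581.

\bibitem{MW2} A.~Mramor and S.~Wang, \emph{On knotted self expanders of the mean curvature flow in $\R^3$}, arXiv:2611.02829.

\bibitem{NZ} K.~Naff and J.~J.~Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, preprint, 2024.

\bibitem{Papa} C.~D.~Papakyriakopoulos, \emph{On solid tori}, Proc. London Math. Soc. (3) \textbf{7} (1957), 281--299.

\bibitem{Song} A.~Song, \emph{A maximum principle for self-shrinkers and some consequences}, arXiv:1412.4755.

\bibitem{Wald} F.~Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
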